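# A short proof of Zamolodchikov's formula for the norm of a logarithmic primary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Al. Zamolodchikov conjectured, and Yanagida proved, a product formula for the first-order term of the norm of a Virasoro singular vector when the highest weight is varied. We give an elementary proof. It uses the commutation relations, the Poincaré–Birkhoff–Witt (PBW) theorem, and the fact that a periodic rational function is constant.

## 1. Introduction

The Virasoro algebra $\mathrm{Vir}$ has basis $L_n$ ($n\in\mathbb Z$) and a central element $C$, with
$$[L_m,L_n]=(m-n)L_{m+n}+\tfrac1{12}(m^3-m)\,\delta_{m+n,0}\,C .$$
Let $\mathrm{Vir}_-$ be the span of the $L_n$ with $n<0$. For $t\neq0$ and $k,l\in\mathbb Z$, put
$$c=13-6(t+t^{-1}),\qquad h_{k,l}=\frac{(k-lt)^2-(t-1)^2}{4t}.$$
Let $M(h)$ be the Verma module of central charge $c$ and highest weight $h$, with generator $v_h$. A vector of weight ($L_0$-eigenvalue) $h+n$ has *level* $n$. It is *singular* if every $L_k$ with $k>0$ kills it. The Shapovalov form on $M(h)$ is the bilinear form with $\langle v_h,v_h\rangle=1$ and $\langle L_{-n}u,w\rangle=\langle u,L_nw\rangle$.

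**Theorem** ([Y1, Theorem 1.2]). *Let $r,s\geq1$, and let*
$$P_{r,s}(t)=L_{-1}^{rs}+\cdots\in U(\mathrm{Vir}_-)\otimes\mathbb C[t,t^{-1}]$$
*be the element for which $P_{r,s}(t)v_{h_{r,s}}$ is singular of level $rs$. Put $N_{r,s}(t,h)=\langle P_{r,s}(t)v_h,P_{r,s}(t)v_h\rangle$. Then, for every $t\neq0$,*
$$N_{r,s}(t,h)=R_{r,s}(t)\,(h-h_{r,s})+O\big((h-h_{r,s})^2\big),\qquad R_{r,s}(t)=2\prod_{(k,l)\in\Omega}(kt^{-1/2}+lt^{1/2}),$$
*where*
$$\Omega=\{(k,l)\in\mathbb Z^2:\ 1-r\le k\le r,\ \ 1-s\le l\le s\}\setminus\{(0,0),(r,s)\}.$$

The statement presupposes the classical existence of $P_{r,s}(t)$ [FF, F]. We use no property of this element beyond those in the statement.

### Previous work

Imbimbo, Mahapatra and Mukhi [IMM] obtained the case $r=1$. Zamolodchikov [Z] proposed the general formula and supported it by arguments from Liouville theory.

Yanagida's proof [Y1] is the simplest complete proof known to me. It bounds the degree in $t$ of the first-order coefficient and then locates all its zeros. It relies on:

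- the free-field realization of $\mathrm{Vir}$ and a vanishing lemma from [IMM];
- the identification of singular vectors with Jack symmetric functions [MY], together with the exact constant of proportionality [SSAFR];
- the expansion of power sums in Jack functions [HSS];
- the asymptotics of $P_{r,s}(t)$ in $t$ [AF];
- a symmetry of $P_{r,s}(t)$ under $t\mapsto-t$ [FF].

The formula is also tied to the pure gauge AGT relation through the recursions in [HJS]. That relation has an independent proof by geometric representation theory [SV], which is a much heavier route. A $q$-deformed analogue is treated with Macdonald functions in [Y2].

### What is new

The proof below uses none of these results. We attach a polynomial $f_\chi(x)$ to each singular vector $\chi$, using a pairing between Verma modules of different highest weights. A single factorization property of this pairing has two consequences.

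1. If $\chi\in M(h)$ has level $n$, the derivative of its norm is $2f_\chi'(h)f_\chi(h+n)$.
2. The polynomials of any two singular vectors satisfy a reciprocity law. Together with one explicit family of singular vectors, this law determines $f_\chi$.

To my knowledge, this reduction of the theorem and this way of determining $f_\chi$ are new.

Several ingredients are classical, and we prove all of them here. The pairing is the matrix element of a primary field of weight zero. Its factorization through singular vectors is standard in the theory of conformal blocks; see [CCY, Appendix B]. The explicit family in Lemma 3 is due to Benoit and Saint-Aubin [BS]. Its recursive form and its polynomials are due to Bauer, Di Francesco, Itzykson and Zuber [BDIZ]. The formula in Proposition 4 is a special case of a theorem of Feigin and Fuchs [FF]. Kent [K] also derived that theorem from the Benoit–Saint-Aubin family, using complex powers of $L_{-1}$.

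### Conventions

The function $N_{r,s}$ lies in $\mathbb C[t^{\pm1},h]$. Both $h_{r,s}$ and $R_{r,s}=2t^{1-2rs}\prod_\Omega(k+lt)$ lie in $\mathbb C[t^{\pm1}]$. The theorem therefore amounts to two identities between Laurent polynomials in $t$, and **we may assume that $t$ is a positive irrational number**.

Write
$$[k,l]=kt^{-1/2}-lt^{1/2}.$$
For integers $k,l$, this vanishes only when $k=l=0$. We have $h_{k,l}=H([k,l])$, where $H(z)=\frac14(z^2-[1,1]^2)$. Hence
$$h_{k,l}-h_{a,b}=\tfrac14[k-a,l-b]\,[k+a,l+b],\qquad h_{k,l}+kl=h_{-k,l}.\tag{1}$$

## 2. A pairing between Verma modules

Put $D_n=L_n-L_0$. Call a bilinear form $B:M(x)\times M(y)\to\mathbb C$ *invariant* if
$$B(D_{-n}u,w)=B(u,D_nw)\qquad\text{for all }n\in\mathbb Z.$$
For $u$ and $w$ of weights $\alpha$ and $\beta$, this reads
$$B(L_{-n}u,w)=B(u,L_nw)+(\alpha-\beta)B(u,w).\tag{2}$$
Taking $u=v_x$ and replacing $n$ by $-n$ gives
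$$B(v_x,L_{-n}w)=(\beta-x)\,B(v_x,w)\qquad(n>0).\tag{3}$$

**Lemma 1.** *For all $x,y\in\mathbb C$ there is an invariant form $B$ on $M(x)\times M(y)$ with $B(v_x,v_y)=1$, and every invariant form is a multiple of it. For fixed $P,Q\in U(\mathrm{Vir}_-)$, the value $B(Pv_x,Qv_y)$ is a polynomial in $x$ and $y$.*

*Proof.* Rule (2) removes the operators $L_{-n}$, $n>0$, from the first argument one at a time. Rule (3) then removes them from the second. This expresses $B(Pv_x,Qv_y)$ as $B(v_x,v_y)$ times a polynomial in $x,y$ that does not depend on $B$. It remains to prove existence.

We have
$$[D_m,D_n]=(m-n)D_{m+n}-mD_m+nD_n+\tfrac1{12}(m^3-m)\delta_{m+n,0}\,C.\tag{4}$$
So $\mathfrak n=\operatorname{span}\{D_n:n<0\}$, $\mathfrak b=\operatorname{span}\{C,D_n:n>0\}$ and $\mathfrak g=\mathfrak n\oplus\mathfrak b$ are subalgebras of $\mathrm{Vir}$.

The subalgebra $\mathfrak n$ is a complement to $\operatorname{span}\{C,L_n:n\geq0\}$ in $\mathrm{Vir}$. By PBW, $M(x)$ is therefore a free $U(\mathfrak n)$-module on $v_x$. It follows that, as a $\mathfrak g$-module, $M(x)$ is induced from the $\mathfrak b$-module $\mathbb Cv_x$, on which $C$ acts by $c$ and each $D_n$, $n>0$, acts by $-x$.

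The coefficients $m-n$, $-m$, $n$ in (4) sum to zero, so $D_{-n}\mapsto-x$ ($n>0$) is a character of $\mathfrak n$. Since $M(y)$ is free over $U(\mathfrak n)$, there is a linear functional $\phi$ on $M(y)$ with
$$\phi(v_y)=1,\qquad \phi(D_{-n}w)=-x\,\phi(w)\quad(n>0).$$
Make the full dual $M(y)^*$ a Virasoro module of central charge $c$ by setting $(L_n\psi)(w)=\psi(L_{-n}w)$. Then $D_n\phi=-x\phi$ for $n>0$. By the universal property of induced modules, there is a $\mathfrak g$-homomorphism $T:M(x)\to M(y)^*$ with $Tv_x=\phi$. Take $B(u,w)=(Tu)(w)$. ∎

We write $B$ for all these normalized forms. Uniqueness shows that $B(u,w)=B(w,u)$, and that $B$ is the Shapovalov form when $x=y$.

For a singular vector $\chi\in M(h)$, define the polynomial
$$f_\chi(x)=B(v_x,\chi).$$

**Proposition 2.** *Let $\chi=Pv_h$, with $P\in U(\mathrm{Vir}_-)$, be singular of level $n\geq1$.*

*(a) The polynomial $N(x)=\langle Pv_x,Pv_x\rangle$ satisfies*
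$$N(h)=0,\qquad N'(h)=2f_\chi'(h)\,f_\chi(h+n).$$

*(b) (Reciprocity.) If $\eta\in M(\tilde h)$ is singular of level $m$, then*
$$f_\chi(\tilde h)\,f_\eta(h+n)=f_\eta(h)\,f_\chi(\tilde h+m).$$

*Proof.* Let $\iota:M(h+n)\to M(h)$ be the homomorphism with $\iota v_{h+n}=\chi$. The form $(u,w)\mapsto B(u,\iota w)$ on $M(x)\times M(h+n)$ is invariant, and its value at $(v_x,v_{h+n})$ is $f_\chi(x)$. By Lemma 1,
$$B(u,\chi)=f_\chi(x)\,B(u,v_{h+n})\qquad\text{for all }u\in M(x).\tag{5}$$

(a) The polynomial $F(x,y)=B(Pv_x,Pv_y)$ is symmetric, and $N(x)=F(x,x)$. Hence $N'(h)=2\,\partial_xF(x,h)|_{x=h}$. By (5),
$$F(x,h)=f_\chi(x)\,B(Pv_x,v_{h+n}).$$
At $x=h$, the first factor is $\langle v_h,\chi\rangle=0$ and the second is $B(\chi,v_{h+n})=f_\chi(h+n)$. Both assertions follow.

(b) By (5) with $u=\eta$, the left side is $B(\eta,\chi)$. In the same way, the right side is $B(\chi,\eta)$. ∎

## 3. Computing the polynomial

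Put $I_n=\{n,n-2,\dots,2-n\}$, a set of $n$ integers, and define
$$g_{r,s}(x)=\prod_{k\in I_r,\ l\in I_s}(h_{k,l}-x).$$
We will show that $g_{r,s}$ is the polynomial of the singular vector in the theorem. We start with an explicit family.

**Lemma 3.** *For each $m\geq1$ there is a singular vector $\eta\in M(h_{1,m})$ of level $m$ with $f_\eta=g_{1,m}$.*

*Proof.* Put $h=h_{1,m}$ and $q_j=tj(j-m)$. From the definition of $h_{k,l}$,
$$h_{1,l}=\tfrac14(l-1)\big((l+1)t-2\big),\qquad h+j+q_j=h_{1,m-2j}.\tag{6}$$
Set $w_0=v_h$ and $w_j=0$ for $j<0$. Define recursively
$$S_j=\sum_{i\geq1}L_{-i}w_{j-i}\quad(j\le m),\qquad w_j=S_j/q_j\quad(0<j<m).$$
These vectors have level $j$, and $S_j=q_jw_j$ for every $j<m$. We take $\eta=q_1\cdots q_{m-1}S_m$.

*The polynomial of $\eta$.* By (3),
$$\sigma_j:=B(v_x,S_j)=\sum_{i=0}^{j-1}(h+i-x)\,B(v_x,w_i).$$
Thus $\sigma_1=h-x$. For $0<j<m$, equation (6) gives
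$$\sigma_{j+1}=\sigma_j+(h+j-x)\frac{\sigma_j}{q_j}=(h_{1,m-2j}-x)\frac{\sigma_j}{q_j}.$$
Hence $B(v_x,\eta)=g_{1,m}(x)$.

*The vector $\eta$ is singular.* For $p=1,2$, put $\gamma_p=\frac{3p+1}{4t}-\frac{m+3p}{2}$. We claim that
$$L_pS_j=q_j\,(j+\gamma_p)\,w_{j-p}\qquad(p=1,2;\ j\le m).\tag{7}$$
This suffices, because $q_m=0$ and $L_1,L_2$ generate all $L_k$ with $k>0$.

Both sides of (7) vanish for $j\le0$. Let $1\le j\le m$, and assume (7) for smaller indices. Then $L_pw_i=(i+\gamma_p)w_{i-p}$ for all $i<j$, so
$$L_pS_j=\sum_{i\geq1}[L_p,L_{-i}]\,w_{j-i}+\sum_{i\geq1}(j-i+\gamma_p)L_{-i}w_{j-p-i}.$$
The terms with $i>p$ in the first sum add up to $\sum_{i\geq1}(2p+i)L_{-i}w_{j-p-i}$. Together with the second sum, they give
$$(j+\gamma_p+2p)S_{j-p}=(j+\gamma_p+2p)\,q_{j-p}\,w_{j-p}.$$
The terms with $i\le p$ give $\big(2p(h+j-p)+e_p\big)w_{j-p}$. Here, writing $\mu=m-2j$,
$$e_1=0,\qquad e_2=3(j-1+\gamma_1)+\tfrac c2=-3t-\tfrac32\mu-1.$$
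Adding the two contributions and using (6), we get
$$L_pS_j=\big((j+\gamma_p)q_{j-p}+2p\,h_{1,\mu+2p}+e_p\big)\,w_{j-p}.$$
Since $q_j-q_{j-p}=-tp(\mu+p)$, it remains to check that
$$2p\,h_{1,\mu+2p}+e_p=-tp\,(\mu+p)(j+\gamma_p).$$
For $p=1$, both sides equal $\frac12(\mu+1)\big((\mu+3)t-2\big)$. For $p=2$, both sides equal $(\mu+2)\big((\mu+6)t-\frac72\big)$. This proves (7). ∎

**Proposition 4.** *If $\chi=P_{r,s}(t)v_{h_{r,s}}$, then $f_\chi=g_{r,s}$.*

*Proof.* We first check that the polynomials $g$ satisfy the reciprocity law. Let $a,b\geq1$ be integers with $s+b$ odd. By (1),
$$\frac{g_{r,s}(h_{a,b})}{g_{r,s}(h_{-a,b})}=\prod_{k\in I_r,\ l\in I_s}\frac{[k+a,l+b]\,[k-a,l-b]}{[k-a,l+b]\,[k+a,l-b]}.\tag{8}$$
No bracket vanishes, because every second entry is odd. Next,
$$(I_r+a)\sqcup(I_a-r)=I_{r+a}=(I_a+r)\sqcup(I_r-a).$$
So every nowhere vanishing function $\varphi$ on $I_{r+a}$ satisfies
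$$\prod_{k\in I_r}\frac{\varphi(k+a)}{\varphi(k-a)}=\prod_{k\in I_a}\frac{\varphi(k+r)}{\varphi(k-r)}.$$
Apply this identity to (8), first in $k$ to exchange $r$ and $a$, and then in $l$ to exchange $s$ and $b$. The result is
$$\frac{g_{r,s}(h_{a,b})}{g_{r,s}(h_{-a,b})}=\frac{g_{a,b}(h_{r,s})}{g_{a,b}(h_{-r,s})},\tag{9}$$
with all four values nonzero.

Now let $m\geq1$ with $s+m$ odd. Apply Proposition 2(b) to $\chi$ and the vector $\eta$ of Lemma 3. Using $h_{k,l}+kl=h_{-k,l}$, we obtain
$$f_\chi(h_{1,m})\,g_{1,m}(h_{-r,s})=g_{1,m}(h_{r,s})\,f_\chi(h_{-1,m}).$$
By (9) with $(a,b)=(1,m)$, the quotient $f_\chi/g_{r,s}$ takes the same value at $h_{1,m}$ and at $h_{-1,m}$. In other words, the rational function
$$\Phi(z)=\frac{f_\chi(H(z))}{g_{r,s}(H(z))}$$
satisfies $\Phi(z+2t^{-1/2})=\Phi(z)$ at $z=[-1,m]$. There are infinitely many such points, so this equation holds identically. A periodic rational function is constant. Hence $f_\chi$ is a constant multiple of $g_{r,s}$.

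By (3), a monomial $L_{-n_1}\cdots L_{-n_d}$ contributes to $f_\chi$ a polynomial with leading term $(-x)^d$. Every monomial of level $rs$ other than $L_{-1}^{rs}$ has $d<rs$. So $f_\chi$ has leading term $(-x)^{rs}$, as does $g_{r,s}$, and the constant is $1$. ∎

## 4. Proof of the theorem

By Propositions 2(a) and 4, $N_{r,s}(t,h)$ vanishes at $h=h_{r,s}$, and its derivative in $h$ there is
$$2\,g_{r,s}'(h_{r,s})\,g_{r,s}(h_{-r,s}).$$
The factors of $g_{r,s}(x)$ are $h_{r-2i,s-2j}-x$, for $0\le i<r$ and $0\le j<s$. By (1),
$$h_{r-2i,s-2j}-h_{r,s}=[-i,-j]\,[r-i,s-j],$$
$$h_{r-2i,s-2j}-h_{-r,s}=[r-i,-j]\,[-i,s-j].$$
As $(i,j)$ varies, the four index pairs on the right cover the rectangle $1-r\le k\le r$, $1-s\le l\le s$ exactly once. In $g_{r,s}'(h_{r,s})$, the vanishing factor $[0,0]\,[r,s]$ is replaced by $-1$. The derivative therefore equals
$$-2\prod_{(k,l)\in\Omega}(kt^{-1/2}-lt^{1/2}).$$

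The part of $\Omega$ with $|l|<s$ is stable under $l\mapsto-l$. The rest of $\Omega$ is the row $l=s$, $|k|<r$, which is stable under $k\mapsto-k$. These substitutions turn each factor into $kt^{-1/2}+lt^{1/2}$, with a sign $-1$ for each of the $2r-1$ factors in that row. So the derivative is
$$2\prod_{(k,l)\in\Omega}(kt^{-1/2}+lt^{1/2})=R_{r,s}(t).\qquad∎$$

**Example.** For $P_{1,2}=L_{-1}^2-tL_{-2}$ and $h=h_{1,2}$, rule (3) gives $f_\chi(x)=(h-x)(h+1-t-x)$. Thus $f_\chi'(h)=t-1$ and $f_\chi(h+2)=2(t+1)$. Proposition 2(a) gives $4(t^2-1)$, in agreement with the direct computation in [Y1, §1.3].
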